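\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ff}{\mathbf{f}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{main}[theorem]{Main Theorem}
\newtheorem*{main*}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}

\begin{document}

\title[A short proof of Hofmann's vanishing criterion]
{A short proof of Hofmann's vanishing criterion for cup products and Massey products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{bounded cohomology, cup product, Massey product, quasimorphisms}

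\begin{abstract}
We give a short proof of Hofmann's theorem on the vanishing of cup products and Massey triple products with classes of weight quasimorphisms. We split the coboundary of such a quasimorphism into a summable family of cocycles that the group permutes. Both vanishing statements then follow from the Leibniz rule.
\end{abstract}

\maketitle

\section{Introduction}

It is a long-standing question whether a non-abelian free group $F$ has non-zero bounded cohomology with trivial real coefficients in some degree above $3$. In degrees $2$ and $3$ there is an infinite dimensional supply of classes~\cite{Brooks,Mitsumatsu,Soma}, and their products are natural candidates. Many of these candidates have been ruled out~\cite{BM,Heuer,FF}, notably by Amontova and Bucher:

\begin{theorem*}[{\cite[Theorem~A]{AB}}]
The class in $H_b^2(F;\R)$ of a Brooks quasimorphism or of a $\Delta$-decomposable quasimorphism has trivial cup product with every class of positive degree.
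\end{theorem*}

Marasco~\cite{Marasco} proved the analogue for Massey triple products whose middle entry comes from a $\Delta$-decomposable quasimorphism. Br\"uck, Fournier-Facio and L\"oh~\cite{BFFL} treated cup products with median quasimorphisms on $\mathrm{CAT}(0)$ cube complexes. Hofmann~\cite{Hofmann} then introduced \emph{weight quasimorphisms} and proved one theorem that covers all three situations. Following the earlier papers, she starts from unbounded primitives and makes them bounded by adding coboundaries. This takes three auxiliary unbounded cochains, whose coboundaries have to be expanded face by face.

For classes defined by differential forms, Bucher and Frigerio recently found a more direct argument.

\begin{theorem*}[{\cite[Theorem~1]{BF}}]
On a Riemannian manifold with a bounded straightening, the bounded cohomology class of a bounded form of top degree has trivial cup product with every class of degree at least $2$.
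\end{theorem*}

They cut the volume cocycle along the translates of a fundamental domain, multiply each piece by a cone over the other factor, and sum. Their paper does not address weight quasimorphisms or Massey products.

\subsection*{A short proof}
We show that an argument of this kind proves all of Hofmann's theorem. The terms in the statement are defined in Sections~\ref{sec:basics} and~\ref{sec:decomposition}.

\begin{main*}[Theorems~\ref{main:cup} and~\ref{main:Massey}; {\cite[Theorems~4.3 and~4.4]{Hofmann}}]
Let $f_\W$ be a weight quasimorphism of an action of a group $\Gamma$ on a graph $X$. For all $\Phi$-stable classes $\alpha_1,\alpha_2\in H^*_{\Gamma,b}(X;\R)$ of positive degree,
\[
\alpha_1\cup[\delta f_\W]=0,\qquad [\delta f_\W]\cup\alpha_2=0,\qquad
0\in\langle\alpha_1,[\delta f_\W],\alpha_2\rangle .
\]
\end{main*}

Positivity of the degrees is implicit in~\cite{Hofmann} and cannot be dropped (Remark~\ref{rem:degree}).

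The value $f_\W(x,y)$ is a sum of weights collected along a path from $x$ to~$y$. By recording where each weight is collected, we write $\delta f_\W=\sum_i u_i$, where the $u_i$ are cocycles permuted by $\Gamma$ and $\sum_i|u_i|$ is bounded. Coning off representatives of $\alpha_1$ and $\alpha_2$ at the location $i$ gives primitives $b_i$ and $b_i'$. The three primitives that the theorem asks for are then, up to sign,
\[
\sum_i b_i\cup u_i,\qquad \sum_i u_i\cup b_i',\qquad \sum_i b_i\cup u_i\cup b_i'.
\]
They are bounded and invariant by construction, so no correction is needed.

The second of these formulas is the one of Bucher and Frigerio~\cite[Section~4]{BF}. Vector-valued versions of counting quasimorphisms go back to Monod and Shalom~\cite{MS} for trees and to Chatterji, Fern\'os and Iozzi~\cite{CFI} for cube complexes, and Bucher and Monod~\cite{BM} used them to study cup products. We share each weight between two vertices as in~\cite{BFFL,Hofmann}, and our only estimate is the usual cancellation along the legs of a triangle, which also underlies~\cite[Lemma~3.11]{Hofmann}. What we add is the third formula, which settles the Massey product in one line, and the choice of the index set. Indexing by a suitable quotient of the vertex set makes the $u_i$ independent of the choice of paths, with no assumption on stabilizers or on the number of paths.

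The proof of the Main Theorem uses none of the cited results. With some input from the literature, the same formulas also give
\begin{itemize}
\item trivial Massey products for the classes of Bucher and Frigerio (Theorem~\ref{thm:volume}),
\item trivial cup products and Massey products for an infinite dimensional subspace of $H_b^2$ of every acylindrically hyperbolic group (Theorem~\ref{thm:acyl}).
\end{itemize}

\subsection*{Organization of the paper}
Section~\ref{sec:basics} fixes notation. The decomposition of $\delta f_\W$ is constructed in Section~\ref{sec:decomposition}, and the Main Theorem is deduced in Section~\ref{sec:vanishing}. Section~\ref{sec:applications} contains the applications.

\section{Bounded cohomology and quasimorphisms}
\label{sec:basics}

Throughout this section, a discrete group $\Gamma$ acts on a non-empty set $S$. A general reference is~\cite{Frigerio}.

\subsection{Equivariant bounded cohomology}
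By an \emph{$n$-cochain} we mean any map $S^{n+1}\to\R$, not necessarily bounded or invariant. For an $n$-cochain $b$, an $m$-cochain $b'$ and $g\in\Gamma$, put
\begin{align*}
(g\cdot b)(x_0,\dots,x_n)&=b(g^{-1}x_0,\dots,g^{-1}x_n),\\
\delta b(x_0,\dots,x_{n+1})&=\textstyle\sum_{j=0}^{n+1}(-1)^j\, b(x_0,\dots,\widehat{x_j},\dots,x_{n+1}),\\
(b\cup b')(x_0,\dots,x_{n+m})&=b(x_0,\dots,x_n)\, b'(x_n,\dots,x_{n+m}).
\end{align*}
Both $\delta$ and $\cup$ are equivariant. The cup product is associative and satisfies the Leibniz rule
\begin{equation}\label{eq:Leibniz}
\delta(b\cup b')=\delta b\cup b'+(-1)^n\, b\cup\delta b'.
\end{equation}

The bounded invariant cochains form a complex $C^*_{\Gamma,b}(S;\R)$. Its cohomology $H^*_{\Gamma,b}(S;\R)$ is the \emph{equivariant bounded cohomology} of $S$, and it inherits the cup product. For the left translation action on $S=\Gamma$ this is $H_b^*(\Gamma;\R)$. For an action on a graph $X$, we take $S$ to be the vertex set and write $C^*_{\Gamma,b}(X;\R)$ and $H^*_{\Gamma,b}(X;\R)$.

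\begin{definition}[Massey triple product]
Let $\alpha_1,\alpha,\alpha_2\in H^*_{\Gamma,b}(S;\R)$ have degrees $n,k,m$, and assume that $\alpha_1\cup\alpha=0$ and $\alpha\cup\alpha_2=0$. Then $\langle\alpha_1,\alpha,\alpha_2\rangle$ is the set of all classes
\[
(-1)^k\big[(-1)^n\zeta_1\cup\beta_2-\beta_1\cup\zeta_2\big]\in H_{\Gamma,b}^{n+k+m-1}(S;\R),
\]
where $\zeta_1,u,\zeta_2$ represent $\alpha_1,\alpha,\alpha_2$ and where $\beta_1,\beta_2\in C^*_{\Gamma,b}(S;\R)$ satisfy $\delta\beta_1=\zeta_1\cup u$ and $\delta\beta_2=u\cup\zeta_2$. This set is called \emph{trivial} if $0$ belongs to it.
\end{definition}

\subsection{Quasimorphisms of group actions}
An invariant $1$-cochain $f$ is a \emph{quasimorphism} of the action if $\delta f$ is bounded. It then has a class $[\delta f]\in H^2_{\Gamma,b}(S;\R)$.

\subsection{Cones}
Let $\zeta\in C^n_{\Gamma,b}(S;\R)$ be a cocycle with $n\geq1$. Its \emph{cone} at $v\in S$ is the $(n-1)$-cochain $C_v\zeta\coloneqq\zeta(v,\,\cdot\,)$ obtained by fixing the first argument. We have
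\begin{equation}\label{eq:cone}
\delta C_v\zeta=\zeta,\qquad g\cdot C_v\zeta=C_{gv}\zeta,\qquad \|C_v\zeta\|_\infty\leq\|\zeta\|_\infty .
\end{equation}
The first identity is the equation $\delta\zeta(v,x_0,\dots,x_n)=0$, and the second is the invariance of $\zeta$.

\section{Decomposition of weight quasimorphisms}
\label{sec:decomposition}

We first describe the setting of~\cite{Hofmann} and then split the coboundary of a weight quasimorphism into pieces.

\subsection*{Graphs and paths}
Let $X=(V,E)$ be a simplicial graph and let $\ell\geq1$. A \emph{path} is a finite sequence of distinct vertices in which consecutive ones are adjacent; its length is its number of edges. We write $p*q$ for concatenation and $\overline p$ for the reverse of $p$.

For an $\ell$-tuple $a=(e_1,\dots,e_\ell)$ of oriented edges, let $a^-$ be the initial vertex of $e_1$ and $a^+$ the terminal vertex of $e_\ell$. These are the head and the tail of~\cite{Hofmann}. Put $\overline a=(\overline{e_\ell},\dots,\overline{e_1})$. The tuple $a$ is a \emph{fragment} of a path $p$ if it is a subsequence, not necessarily consecutive, of the sequence of oriented edges of $p$. We denote the set of these fragments by $p^{(\ell)}$. A fragment $a\in p^{(\ell)}$ \emph{contains} the vertices of $p$ that lie strictly between $a^-$ and $a^+$.

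\subsection*{Weight quasimorphisms}

\begin{setup}\label{setup}
Let $\Gamma$ act on $X$ by graph automorphisms. For all $x,y\in V$ we are given a non-empty set $P(x,y)$ of paths from $x$ to $y$, and for all $p,q\in P(x,y)$ a bijection $\varphi_{p,q}\colon p^{(\ell)}\to q^{(\ell)}$. The family of these bijections is called~$\Phi$. We are also given a real function $\W$ on $\ell$-tuples of oriented edges and constants $R,c\in\N$. We assume the following.
\begin{enumerate}[label=(\roman*)]
\item\label{it:equiv} $gP(x,y)=P(gx,gy)$ for all $g\in\Gamma$ and $x,y\in V$.
\item\label{it:median} For all $x,y,z\in V$ there are paths $s_x,s_y,s_z$, and paths $r_1,r_2,r_3$ of length at most $R$, such that
\[
s_x*r_1*\overline{s_y}\in P(x,y),\quad
s_y*r_2*\overline{s_z}\in P(y,z),\quad
s_x*r_3*\overline{s_z}\in P(x,z).
\]
\item\label{it:weight} $\W$ is bounded and $\Gamma$-invariant, and $\W(\overline a)=-\W(a)$ for all $a$.
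\item\label{it:indep} $\W(\varphi_{p,q}(a))=\W(a)$ for all $p,q\in P(x,y)$ and $a\in p^{(\ell)}$.
\item\label{it:finite} Each vertex of a path $p\in P(x,y)$ is contained in at most $c$ fragments $a\in p^{(\ell)}$ with $\W(a)\neq0$.
\end{enumerate}
The \emph{weight quasimorphism} of these data is
\[
f_\W(x,y)\coloneqq\sum_{a\in p^{(\ell)}}\W(a),\qquad p\in P(x,y).
\]
\end{setup}

\begin{remark}
Conditions \ref{it:weight}--\ref{it:finite} say that $\W$ is an $\ell$-weight in the sense of~\cite[Definition~3.7]{Hofmann}. Conditions \ref{it:equiv} and \ref{it:median} are part of the definition of a coherent pair $(P,\Phi)$ \cite[Definitions~3.2 and~3.4]{Hofmann}; we do not need the remaining parts. Thus Setup~\ref{setup} covers all weight quasimorphisms of~\cite{Hofmann}.
\end{remark}

\begin{definition}[$\Phi$-stable; {\cite[Definition~4.2]{Hofmann}}]
In Setup~\ref{setup}, a cochain $\zeta\in C^n_{\Gamma,b}(X;\R)$ is \emph{$\Phi$-stable} if
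\[
\zeta(a^-,\,\cdot\,)=\zeta(\varphi_{p,q}(a)^-,\,\cdot\,)\quad\text{and}\quad
\zeta(a^+,\,\cdot\,)=\zeta(\varphi_{p,q}(a)^+,\,\cdot\,)
\]
for all $x,y\in V$, $p,q\in P(x,y)$ and $a\in p^{(\ell)}$ with $\W(a)\neq0$. The \emph{$\Phi$-stable classes} are the classes of $\Phi$-stable cocycles.
\end{definition}

\subsection*{Summable decompositions}

\begin{definition}[summable decomposition]
Let $\Gamma$ act on sets $S$ and $I$. A \emph{summable decomposition over $I$} of a cocycle $u\in C^k_{\Gamma,b}(S;\R)$ is a family $(u_i)_{i\in I}$ of $k$-cochains on $S$ such that $\delta u_i=0$ and $g\cdot u_i=u_{gi}$ for all $i\in I$ and $g\in\Gamma$, the function $\sum_i|u_i|$ is bounded on $S^{k+1}$, and $u=\sum_i u_i$ pointwise.
\end{definition}

In Setup~\ref{setup} we obtain an index set by identifying the vertices that $\Phi$-stable cochains cannot tell apart:
\[
v\sim w\quad:\Longleftrightarrow\quad \zeta(v,\,\cdot\,)=\zeta(w,\,\cdot\,)\ \text{ for every $\Phi$-stable cochain }\zeta .
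\]
Since these cochains are invariant, so is the equivalence relation $\sim$. Hence $\Gamma$ acts on $V/{\sim}$.

\begin{theorem}\label{thm:decomposition}
In Setup~\ref{setup}, the map $f_\W$ is a well-defined quasimorphism, and $\delta f_\W$ has a summable decomposition over $I=V/{\sim}$.
\end{theorem}

\begin{proof}
For $v\in V$, let $\chi_v\in\ell^1(I)$ be the standard basis vector belonging to the class of $v$. For every path $p$ in $X$, define
\[
\ff(p)\coloneqq\sum_{a\in p^{(\ell)}}\W(a)\,\frac{\chi_{a^-}+\chi_{a^+}}{2}\ \in\ell^1(I).
\]
By~\ref{it:weight} we have $\ff(gp)=g\ff(p)$ and $\ff(\overline p)=-\ff(p)$.

Let $p,q\in P(x,y)$. A fragment $a\in p^{(\ell)}$ has the same weight as $\varphi_{p,q}(a)$, by~\ref{it:indep}. If this weight is non-zero, then $a^\pm\sim\varphi_{p,q}(a)^\pm$ by the definition of $\Phi$-stability. So the sums $\ff(p)$ and $\ff(q)$ agree term by term, and we may call their value $\ff(x,y)$. By~\ref{it:equiv}, the map $\ff\colon V^2\to\ell^1(I)$ is equivariant.

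Now let $x,y,z\in V$ and choose paths as in~\ref{it:median}. A fragment of $s_x*r_1*\overline{s_y}$ is either a fragment of one of the three subpaths, or it contains an endpoint of~$r_1$. By~\ref{it:finite}, at most $2c$ fragments of the second kind have non-zero weight. Moreover, $r_1$ has at most $R^\ell$ fragments. Therefore
\[
\big\|\ff(x,y)-\ff(s_x)+\ff(s_y)\big\|_1\leq(2c+R^\ell)\|\W\|_\infty ,
\]
and likewise for the pairs $(y,z)$ and $(x,z)$. In the alternating sum, the terms $\ff(s_x),\ff(s_y),\ff(s_z)$ cancel, which leaves
\begin{equation}\label{eq:defect}
\big\|\ff(y,z)-\ff(x,z)+\ff(x,y)\big\|_1\leq3(2c+R^\ell)\|\W\|_\infty .
\end{equation}

Let $f_i(x,y)$ be the $i$-th coordinate of $\ff(x,y)$. Then $g\cdot f_i=f_{gi}$ and $\sum_if_i=f_\W$, and \eqref{eq:defect} bounds $\sum_i|\delta f_i|$. Thus $f_\W$ is a well-defined quasimorphism, and $(\delta f_i)_{i\in I}$ is a summable decomposition of $\delta f_\W$.
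\end{proof}

\section{Vanishing of products}
\label{sec:vanishing}

\begin{main}[cup products]\label{main:cup}
In Setup~\ref{setup}, every $\Phi$-stable class $\alpha\in H^n_{\Gamma,b}(X;\R)$ with $n\geq1$ satisfies $\alpha\cup[\delta f_\W]=0=[\delta f_\W]\cup\alpha$.
\end{main}

\begin{main}[Massey triple products]\label{main:Massey}
In Setup~\ref{setup}, all $\Phi$-stable classes $\alpha_1\in H^n_{\Gamma,b}(X;\R)$ and $\alpha_2\in H^m_{\Gamma,b}(X;\R)$ with $n,m\geq1$ satisfy $0\in\langle\alpha_1,[\delta f_\W],\alpha_2\rangle$.
\end{main}

Both follow from one lemma. Its part on cup products is the argument of~\cite[Section~4]{BF}, with an arbitrary $\Gamma$-set in place of $\Gamma$.

\begin{lemma}\label{lem:Leibniz}
Let $\Gamma$ act on sets $S$ and $I$, and let $\zeta_1,u,\zeta_2\in C^*_{\Gamma,b}(S;\R)$ be cocycles of degrees $n,k,m$ with $n,m\geq1$. Suppose that $u$ has a summable decomposition $(u_i)_{i\in I}$, and that there are uniformly bounded families of cochains $(b_i)_{i\in I}$ and $(b_i')_{i\in I}$ with
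\[
\delta b_i=\zeta_1,\qquad\delta b_i'=\zeta_2,\qquad g\cdot b_i=b_{gi},\qquad g\cdot b_i'=b_{gi}'
\]
for all $i\in I$ and $g\in\Gamma$. Then $[\zeta_1]\cup[u]$, $[u]\cup[\zeta_2]$ and $\langle[\zeta_1],[u],[\zeta_2]\rangle$ are trivial.
\end{lemma}

\begin{proof}
Put
\[
\beta_1\coloneqq\sum_{i\in I} b_i\cup u_i,\qquad
\beta_2\coloneqq(-1)^k\sum_{i\in I} u_i\cup b_i',\qquad
\beta\coloneqq\sum_{i\in I} b_i\cup u_i\cup b_i'.
\]
As $\sum_i|u_i|$ is bounded and the $b_i,b_i'$ are uniformly bounded, these sums converge absolutely at every tuple and define bounded cochains. They are invariant because $\Gamma$ permutes the summands. Applying~\eqref{eq:Leibniz} to each summand gives $\delta\beta_1=\zeta_1\cup u$ and $\delta\beta_2=u\cup\zeta_2$, so both cup products vanish. In the same way,
\begin{align*}
\delta\beta&=\sum_{i\in I}\big(\zeta_1\cup u_i\cup b_i'+(-1)^{n-1+k}\,b_i\cup u_i\cup\zeta_2\big)\\
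&=(-1)^{n+k}\big((-1)^n\zeta_1\cup\beta_2-\beta_1\cup\zeta_2\big),
\end{align*}
so the Massey product contains $0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main:cup} and~\ref{main:Massey}]
For Theorem~\ref{main:cup}, set $\alpha_1=\alpha_2=\alpha$. Choose $\Phi$-stable representatives $\zeta_1,\zeta_2$ of $\alpha_1,\alpha_2$. By the definition of $\sim$, the cones $C_v\zeta_1$ and $C_v\zeta_2$ depend only on the class $i\in V/{\sim}$ of $v$. Call them $b_i$ and $b_i'$. By~\eqref{eq:cone} and Theorem~\ref{thm:decomposition}, Lemma~\ref{lem:Leibniz} applies to $u=\delta f_\W$.
\end{proof}

\begin{remark}
When evaluated on a tuple of vertices, $\beta_2$ and $(-1)^n\beta$ are the expressions reached at the end of the two computations in~\cite[Section~4]{Hofmann}. Recognizing them as sums of cup products is what makes those computations, and the auxiliary cochains $\eta,\nu,\kappa$ used there, unnecessary.
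\end{remark}

\begin{remark}\label{rem:degree}
Degree $0$ has to be excluded. The constant $0$-cochain $1$ is $\Phi$-stable and $[1]\cup[\delta f_\W]=[\delta f_\W]$, which is non-zero for suitable Brooks quasimorphisms (Section~\ref{subsec:Brooks}).
\end{remark}

\section{Applications}
\label{sec:applications}

Hofmann applies the Main Theorem to Brooks, $\Delta$-decomposable and median quasimorphisms~\cite[Section~5]{Hofmann}. We spell out our decomposition in the first case, and then give two applications of Lemma~\ref{lem:Leibniz} in other settings. All three use the index set $\Gamma$ with the left translation action.

\begin{corollary}\label{cor:free}
Let $\Gamma$ act on a non-empty set $S$, and let $u\in C^k_{\Gamma,b}(S;\R)$ be a cocycle with a summable decomposition over $\Gamma$. Then $\alpha_1\cup[u]$, $[u]\cup\alpha_2$ and $\langle\alpha_1,[u],\alpha_2\rangle$ are trivial for all $\alpha_1,\alpha_2\in H^*_{\Gamma,b}(S;\R)$ of positive degree.
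\end{corollary}

\begin{proof}
Choose representatives $\zeta_1,\zeta_2$ and a point $s\in S$, and apply Lemma~\ref{lem:Leibniz} with $b_g=C_{gs}\zeta_1$ and $b_g'=C_{gs}\zeta_2$.
\end{proof}

\subsection{Brooks quasimorphisms}
\label{subsec:Brooks}
Let $X$ be the Cayley tree of a non-abelian free group $F$ with respect to a basis, and let $w$ be a reduced word of length $\ell\geq1$. Let $P(x,y)$ consist of the geodesic from $x$ to $y$, and let $\Phi$ consist of identity maps. Give weight $\pm1$ to the tuples of consecutive edges that spell $w^{\pm1}$, and weight $0$ to all other tuples. Then Setup~\ref{setup} holds with $R=0$ and $c=\ell-1$, and $g\mapsto f_\W(1,g)$ is the Brooks quasimorphism of~$w$. As $w$ varies, the classes $[\delta f_\W]$ span an infinite dimensional subspace of $H_b^2(F;\R)$~\cite{Brooks,Mitsumatsu}.

Here all bounded invariant cochains are $\Phi$-stable, including the indicator function of the diagonal in $F^2$. Hence $\sim$ is equality and $I=F$. The number $f_v(x,y)$ is half the signed count of the copies of $w^{\pm1}$ on the geodesic from $x$ to $y$ that begin or end at $v$. Corollary~\ref{cor:free} applies to $\delta f_\W=\sum_{v\in F}\delta f_v$.

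\subsection{Volume classes}
Let $M$ be a connected complete Riemannian manifold of dimension $k\geq2$ with a bounded straightening~\cite[Definition~3.1]{BF}, for instance a hyperbolic manifold, and let $\Gamma=\pi_1(M)$. Integrating the lift of a bounded $k$-form $\theta$ over straight simplices gives a cocycle $u\in C^k_{\Gamma,b}(\widetilde M;\R)$. Evaluation on the vertices of lifted singular simplices induces an isomorphism $H^*_{\Gamma,b}(\widetilde M;\R)\cong H_b^*(M;\R)$ \cite[Lemma~3.2]{BF}. Let $[\theta]_b$ be the image of $[u]$.

\begin{theorem}\label{thm:volume}
For all $\alpha_1,\alpha_2\in H^*_b(M;\R)$ of positive degree, the Massey triple product $\langle\alpha_1,[\theta]_b,\alpha_2\rangle$ is trivial.
\end{theorem}

\begin{proof}
In our terminology, \cite[Lemma~4.1]{BF} and the paragraph preceding it state that $u$ has a summable decomposition over $\Gamma$. So Corollary~\ref{cor:free} applies. Evaluation on vertices preserves cup products of cochains, and therefore carries trivial Massey products to trivial ones.
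\end{proof}

\subsection{Acylindrically hyperbolic groups}
A map $q$ from a group to a normed module over it is a \emph{quasi-cocycle} if $q(gh)-q(g)-gq(h)$ is uniformly bounded. We use two known results.
\begin{itemize}
\item Every acylindrically hyperbolic group has a hyperbolically embedded subgroup $F\times K$ with $F$ free of rank $2$ and $K$ finite \cite[Theorem~1.2]{Osin}, \cite[Theorem~2.24]{DGO}.
\item If $H$ is hyperbolically embedded in $\Gamma$, then every quasi-cocycle $H\to\ell^1(H)\subset\ell^1(\Gamma)$ is at bounded distance from the restriction of a quasi-cocycle $\Gamma\to\ell^1(\Gamma)$ \cite[Corollary~1.5]{HO}.
\end{itemize}

\begin{theorem}\label{thm:acyl}
Let $\Gamma$ be acylindrically hyperbolic. There is an infinite dimensional subspace $A\subset H_b^2(\Gamma;\R)$ such that $\alpha_1\cup\alpha$, $\alpha\cup\alpha_2$ and $\langle\alpha_1,\alpha,\alpha_2\rangle$ are trivial for all $\alpha\in A$ and all $\alpha_1,\alpha_2\in H^*_b(\Gamma;\R)$ of positive degree.
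\end{theorem}

\begin{proof}
Let $A$ consist of the classes of $2$-cocycles that have a summable decomposition over $\Gamma$. This is a linear subspace, and the products are trivial by Corollary~\ref{cor:free}. Choose $H=F\times K$ as above. It suffices to show that every Brooks class $[\delta f_\W]\in H_b^2(F;\R)$ is the restriction of a class in $A$.

Let $\ff\colon F^2\to\ell^1(F)$ be the map from the proof of Theorem~\ref{thm:decomposition}. By~\eqref{eq:defect} and equivariance, $g\mapsto\ff(1,g)$ is a quasi-cocycle on $F$. If $\mu\in\ell^1(K)$ is the uniform probability measure, then $(g,t)\mapsto\ff(1,g)\otimes\mu$ is a quasi-cocycle $H\to\ell^1(H)$. Up to bounded error, it extends to a quasi-cocycle $q\colon\Gamma\to\ell^1(\Gamma)$.

The map $(x,y)\mapsto x\,q(x^{-1}y)$ is equivariant, and its coboundary is bounded in $\ell^1(\Gamma)$. Let $(f_i')_{i\in\Gamma}$ be its coordinates and put $f'=\sum_if_i'$. Then $(\delta f_i')_{i\in\Gamma}$ is a summable decomposition of $\delta f'$, so $[\delta f']\in A$. On $F^2$ the difference $f'-f_\W$ is bounded, so $[\delta f']$ restricts to $[\delta f_\W]$.
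\end{proof}

\end{document}
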